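\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\graph}{graph}

\begin{document}
\title[On the dimension of the Weierstrass graph]{On the dimension of the Weierstrass graph:\\ a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the graph of the Weierstrass function
\[
W_{\lambda,b}(x)=\sum_{n=0}^{\infty}\lambda^n\cos(2\pi b^nx)
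\]
has Hausdorff dimension $D=2+\frac{\log\lambda}{\log b}$, and that the natural measure on it has local dimension $D$, for every integer $b\ge2$ and every $\lambda\in(1/b,1)$. The result is due to Bara\'nski, B\'ar\'any and Romanowska for $\lambda$ above an explicit threshold, and to Shen in general. The proof uses one-variable calculus, the Markov inequality and the Borel--Cantelli Lemma, and is the same for all values of the parameters.
\end{abstract}

\maketitle

\section{Introduction and statements}\label{sec:intro}

The subject of this note is the graph, over the interval $[0,1]$, of the function
\[
W_{\lambda,b}(x)=\sum_{n=0}^{\infty}\lambda^n\cos(2\pi b^nx),
\]
where $b\ge2$ is an integer and $1/b<\lambda<1$. The function is continuous and, as Hardy \cite{Ha} showed for this whole range of parameters, nowhere differentiable. Over an interval of length $b^{-n}$ it oscillates by about $\lambda^n$, so the natural candidate for the dimension of its graph is
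\[
D=2+\frac{\log\lambda}{\log b}\in(1,2).
\]

Kaplan, Mallet-Paret and Yorke \cite{KMY} confirmed this value for the box dimension in 1984. The corresponding statement for the Hausdorff dimension, which goes back to Mandelbrot \cite{Ma}, took much longer. Lower bounds were found by Mauldin and Williams \cite{MW} and by Przytycki and Urba\'nski \cite{PU}, and Hunt \cite{Hu} obtained the value $D$ after inserting random phases into the series. In 1992, Ledrappier \cite{Led} used the Ledrappier--Young theory \cite{LY} to reduce the problem to one about the distribution of the slopes of strong stable manifolds. These slopes are limits of rescaled derivatives of the partial sums of the series.

In 2013, Bara\'nski, B\'ar\'any and Romanowska \cite[Theorem~B]{BBR} proved the conjecture for $\lambda\in(\lambda_b,1)$, with an explicit $\lambda_b\in(1/b,1)$. They verified a transversality condition for the slopes and then applied theorems of Tsujii \cite{T} and Ledrappier. They also treated almost every $\lambda$ in a larger interval \cite[Theorem~C]{BBR}. Keller \cite{Ke} replaced the Ledrappier--Young theory in their proof by a direct multi-scale estimate, while keeping their transversality estimates and Tsujii's theorem. Shen \cite{Sh} reached all $\lambda\in(1/b,1)$ by weakening Tsujii's condition and checking it separately for $b=2,3,4,5$ and $b\ge6$.

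Later work concerns more general series. Ren and Shen \cite{RS} used entropy methods to replace the cosine by a real analytic periodic function, and Li, Pan, Tong and Xu \cite{LPTX} dealt with finite smoothness. Non-integer $b$ were treated by Iuzhakov for the cosine (we know this work only from the account in \cite{Liu}) and by Liu \cite{Liu} for analytic functions. For an integer $b$, Liu's proof passes through conditional slope measures, an iterated projection estimate and an equidistribution argument.

Here we give a direct proof for the classical function. As in \cite{BBR}, the statement concerns the measure
\[
\mu_{\lambda,b}(A)=\mathcal L\{x\in[0,1]:(x,W_{\lambda,b}(x))\in A\},\qquad A\subset\R^2,
\]
where $\mathcal L$ is the Lebesgue measure.

\begin{definition}
For a finite Borel measure $\mu$ on the plane, the notation $\dim\mu=d$ means that
\[
\lim_{r\to0}\frac{\log\mu(B_r(z))}{\log r}=d\qquad\text{for $\mu$-almost every }z.
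\]
Here $B_r(z)$ is the disc with centre $z$ and radius $r$. The Hausdorff and box dimensions of a set are written $\dim_H$ and $\dim_B$.
\end{definition}

\begin{theoremA}
If $b\ge2$ is an integer and $\lambda\in(1/b,1)$, then $\dim\mu_{\lambda,b}=D$ and
\[
\dim_H\graph W_{\lambda,b}=\dim_B\graph W_{\lambda,b}=D.
\]
\end{theoremA}

This contains the main theorem of \cite{BBR} (Theorem~B there), together with Theorem~C and Corollary~D of that paper. Its separate result on series generated by a typical $C^3$ function is not considered here.

The simplification comes from the treatment of transversality. Let $W_n$ be the sum of the first $n$ terms of the series. One has to show that the values of $W_n'$ at the $b^n$ points $x+k/b^n$ are well spread, and for this it is enough that the corresponding values of $W_n''$ are well separated. We ask for the separation only at \emph{most} points $x$. There are $b^n$ values of $W_n''$, and they range over an interval of length about $b^{Dn}$. Since $D>1$, a union bound gives the separation, provided that the third derivatives are separated. The same union bound reduces the third derivatives to the fourth ones, and at that order one term of the series dominates the others for all $b$ and $\lambda$. This is Proposition~\ref{prop:trans}. It replaces the transversality computations of \cite{BBR,Sh}, and it is the reason why no threshold and no special values of $b$ occur.

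We have not seen this descent used for the Weierstrass function, although coverings of the same kind are familiar from thin solenoids \cite{Bo} and from the genericity argument in \cite{T}. The other steps are finite versions of known ideas. The plan of studying slopes first and then averaging as in Marstrand's projection theorem is Ledrappier's. Lemma~\ref{lem:34} is the sine--cosine estimate of \cite[Proposition~4.2]{BBR}, moved two derivatives up; derivatives of higher order also appear in \cite{RS,Liu}. The count of pairs in Proposition~\ref{prop:slopes} follows Peres and Solomyak \cite{PS} and Tsujii \cite{T}. Section~\ref{sec:proof} is a simplified form of Keller's passage from tangents to chords \cite{Ke}. No result of these papers is used. The only fact we quote from dimension theory is the mass distribution principle: if $\dim\mu=d$, then $\dim_HA\ge d$ for all Borel sets $A$ with $\mu(A)>0$ (see \cite[Proposition~4.9]{F}).

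\section{Partial sums and their differences}\label{sec:sums}

Fix $b$ and $\lambda$, and write $W=W_{\lambda,b}$, $\mu=\mu_{\lambda,b}$ and $\gamma=1/(b\lambda)<1$. Note that $\lambda b^2=b^D$. The letter $C$ stands for positive constants depending only on $b$ and $\lambda$, not necessarily the same at each occurrence.

For a Borel set $A\subset\R$ with an integer period $p\ge1$, put $\PP(A)=\mathcal L(A\cap[0,p])/p$. Sets of period $1$ are identified with subsets of $\T=\R/\Z$, on which $\PP$ is the Lebesgue measure. If $b^n$ is a period of $A$, then
\begin{equation}\label{eq:inv}
\PP\{x\in\T:b^nx\in A\}=\PP(A).
\end{equation}
An \emph{$n$-fibre} is a set of the form $\{x+k/b^n:0\le k<b^n\}\subset\T$, that is, the preimage of a point under the map $x\mapsto b^nx$ of $\T$.

The partial sums $W_n(x)=\sum_{l=0}^{n-1}\lambda^l\cos(2\pi b^lx)$ satisfy
\begin{gather}
W_{n+m}(x)=W_n(x)+\lambda^nW_m(b^nx),\qquad W(x)=W_n(x)+\lambda^nW(b^nx),\label{eq:split}\\
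|W_n'|\le C\gamma^{-n},\qquad |W_n''|\le Cb^{Dn}.\label{eq:Wn}
\end{gather}
To compare their values at two points of a fibre, define for $n\ge1$ and $k\in\Z\setminus b\Z$
\[
f_{n,k}(u)=\sum_{l=1}^{n}\lambda^{-l}\left(\cos\frac{2\pi(u+k)}{b^l}-\cos\frac{2\pi u}{b^l}\right),\qquad u\in\R.
\]
Whenever we write $f_{n,k}$, it is understood that $b$ does not divide $k$. This function has period $b^n$ and depends on $k$ only modulo $b^n$. Reversing the order of summation, we get
\begin{equation}\label{eq:diff}
W_n(x+k/b^m)-W_n(x)=\lambda^mf_{m,k}(b^mx)\qquad\text{for }1\le m\le n.
\end{equation}
The $j$-th derivative of the $l$-th term of $f_{n,k}$ is at most $2(2\pi)^j(\lambda b^j)^{-l}$ in modulus. Hence
\begin{align}
|f_{n,k}^{(j)}|&\le C&&\text{for }1\le j\le5,\label{eq:bound}\\
|f_{n,k}^{(j)}-f_{m,k}^{(j)}|&\le Cb^{-Dm}&&\text{for }2\le j\le4,\ 1\le m\le n.\label{eq:tail}
\end{align}

We will use the following standard estimate of sublevel sets.

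\begin{lemma}\label{lem:sub}
For all $n,k$, all $j\in\{1,2,3\}$, $t>0$ and $s\in(0,1]$,
\[
\PP\bigl\{u:|f_{n,k}^{(j)}(u)|\le t,\ |f_{n,k}^{(j+1)}(u)|\ge s\bigr\}\le Ct/s^2.
\]
\end{lemma}

\begin{proof}
Let $g=f_{n,k}^{(j)}$. By \eqref{eq:bound}, a unit interval can be cut into at most $C/s$ subintervals, on each of which $g'$ varies by at most $s/2$. If one of them meets the set in question, then $|g'|\ge s/2$ on all of it, so its part where $|g|\le t$ has length at most $4t/s$.
\end{proof}

\section{Transversality and distribution of slopes}\label{sec:trans}

We begin with the only step which uses a special property of the cosine.

\begin{lemma}\label{lem:34}
There is $s_0\in(0,1)$ such that $\max\bigl(|f_{n,k}^{(3)}(u)|,|f_{n,k}^{(4)}(u)|\bigr)\ge s_0$ for all $n,k,u$.
\end{lemma}

\begin{proof}
For $j=3,4$, divide $f_{n,k}^{(j)}(u)$ by $\lambda^{-1}(2\pi/b)^j$. The terms with $l=1$ become
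\[
\sin\frac{2\pi(u+k)}b-\sin\frac{2\pi u}b\qquad\text{and}\qquad\cos\frac{2\pi(u+k)}b-\cos\frac{2\pi u}b.
\]
These are the coordinates of a vector of length $2|\sin(\pi k/b)|\ge2\sin(\pi/b)\ge4/b$, so one of them has modulus at least $2\sqrt2/b$. Since $\lambda b^j>b^2$, the remaining terms contribute at most $2\sum_{l\ge1}b^{-2l}=2/(b^2-1)<2/b$.
\end{proof}

Next we show that, for most $u$, the second derivatives $f_{n,k}''(u)$ stay away from zero for all $k$ simultaneously.

\begin{prop}\label{prop:trans}
There is $c\in(0,1)$ such that for all $n\ge1$ and $t\in(0,1]$, the set
\[
Z_n(t)=\{u:|f_{n,k}''(u)|\le t\text{ for some }k\}
\]
satisfies $\PP(Z_n(t))\le Ct^c$.
\end{prop}

\begin{proof}
Put $\kappa=1-1/D\in(0,1)$. For $j\in\{2,3\}$ and $0<2t\le s\le1$, let
\[
A_j(t,s)=\bigl\{u:|f_{n,k}^{(j)}(u)|\le t\text{ and }|f_{n,k}^{(j+1)}(u)|\ge s\text{ for some }k\bigr\}.
\]
Take the least $m\in\{1,\dots,n\}$ such that $|f_{n,k}^{(i)}-f_{m,k}^{(i)}|\le t$ on $\R$ for all $k$ and $i=2,3,4$. By \eqref{eq:tail}, we have $b^m\le Ct^{-1/D}$. At each point of $A_j(t,s)$ there is $k$ with $|f_{m,k}^{(j)}|\le2t$ and $|f_{m,k}^{(j+1)}|\ge s/2$. There are at most $b^m$ different functions $f_{m,k}$, so Lemma~\ref{lem:sub} gives
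\begin{equation}\label{eq:union}
\PP(A_j(t,s))\le Cb^mt/s^2\le Ct^\kappa/s^2.
\end{equation}

Now set $s=t^{\kappa/3}$. We may assume that $t$ is small enough for $2t\le s\le s_0/2$ to hold, since the other values of $t$ are covered by enlarging $C$. By Lemma~\ref{lem:34}, the inequality $|f_{n,k}^{(3)}(u)|<s$ forces $|f_{n,k}^{(4)}(u)|\ge s_0$. Therefore
\[
Z_n(t)\subset A_2(t,s)\cup A_3(s,s_0),
\]
and \eqref{eq:union} yields $\PP(Z_n(t))\le Cs+Cs^\kappa\le Ct^{\kappa^2/3}$.
\end{proof}

On an $n$-fibre, the $b^n$ values of $W_n'$ lie in an interval of length $C\gamma^{-n}$. If they were evenly spread, a unit interval would contain about $(b\gamma)^n=\lambda^{-n}$ of them. The next proposition says that it does not contain many more, once a small set is removed.

\begin{prop}\label{prop:slopes}
For all $n\ge1$ and $s\in(0,1]$ there is a Borel set $E\subset\T$ with $\PP(E)\le Cns^c$, such that
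\[
\#\{x\in F\setminus E:W_n'(x)\in J\}\le\lambda^{-n}s^{-3}
\]
for every $n$-fibre $F$ and every interval $J$ of length $1$.
\end{prop}

\begin{proof}
Let $\nu(x)$ be the number of points $y$ in the $n$-fibre of $x$ with $|W_n'(y)-W_n'(x)|\le1$. Each $y\ne x$ in this fibre has the form $x+k/b^m$, where $1\le m\le n$, $0<k<b^m$ and $b\nmid k$. By \eqref{eq:diff}, it is counted in $\nu(x)$ exactly when $|f_{m,k}'(b^mx)|\le\gamma^m$.

Let $E'=\bigcup_{m=1}^n\{x\in\T:b^mx\in Z_m(s)\}$. By Proposition~\ref{prop:trans} and \eqref{eq:inv}, $\PP(E')\le Cns^c$. Outside $E'$ we have $|f_{m,k}''(b^mx)|>s$ for all the above $m,k$. Hence \eqref{eq:inv} and Lemma~\ref{lem:sub} with $j=1$ give
\[
\int_{\T\setminus E'}\nu(x)\,dx\le1+\sum_{m=1}^nb^m\,\frac{C\gamma^m}{s^2}\le C\lambda^{-n}s^{-2}.
\]
By the Markov inequality, the set $E=E'\cup\{\nu>\lambda^{-n}s^{-3}\}$ has measure at most $\PP(E')+Cs\le Cns^c$. Finally, if the set counted in the proposition contains a point $x$, then it has at most $\nu(x)\le\lambda^{-n}s^{-3}$ elements.
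\end{proof}

\section{Proof of Theorem~{\rm A}}\label{sec:proof}

To estimate the measure of discs, we need a version of Proposition~\ref{prop:slopes} for the slopes of chords
\[
Q_n(x,h)=\frac{W_n(x+h)-W_n(x)}h,
\]
with an exceptional set which does not depend on $h$. We obtain it by cutting the sum into blocks of $n$ terms. In all blocks but the last, chords can be replaced by tangents.

\begin{lemma}\label{lem:chords}
Let $n,s,E$ be as in Proposition~{\rm\ref{prop:slopes}}, and for $q\ge1$ let
\[
G_q=\{x\in\T:b^{ln}x\notin E\text{ for }0\le l<q\}.
\]
If $0<|h|\le b^{-qn}$, then for every $qn$-fibre $F$ and every interval $J$ of length $1$,
\[
\#\{x\in F\cap G_q:Q_{qn}(x,h)\in J\}\le b^n\bigl(C_0\lambda^{-n}s^{-3}\bigr)^{q-1},
\]
where $C_0\ge1$ depends only on $b$ and $\lambda$.
\end{lemma}

\begin{proof}
For $q=1$ this holds because $\#F=b^n$. Assume it for some $q\ge1$, and consider the points $x$ counted for $q+1$, with $h,F,J$ fixed. Each point $y=b^nx$ lies in $G_q$ and in the $qn$-fibre $b^nF$. By \eqref{eq:split},
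\begin{equation}\label{eq:block}
Q_n(x,h)+\gamma^{-n}Q_{qn}(y,b^nh)=Q_{(q+1)n}(x,h)\in J.
\end{equation}
By \eqref{eq:Wn}, $|Q_n(x,h)|\le C\gamma^{-n}$, so $Q_{qn}(y,b^nh)$ belongs to a fixed interval of length $C$. The number of possible $y$ is therefore at most $C$ times the bound for $q$.

Now fix $y$. Then $x$ lies in a fixed $n$-fibre and outside $E$, and \eqref{eq:block} confines $Q_n(x,h)$ to a fixed interval of length $1$. Since $|h|\le b^{-2n}$, \eqref{eq:Wn} gives
\[
|Q_n(x,h)-W_n'(x)|\le Cb^{Dn}|h|\le C.
\]
By Proposition~\ref{prop:slopes}, there are at most $C\lambda^{-n}s^{-3}$ such points $x$. The constants in the two counts do not depend on $q$ or $C_0$, and multiplying the counts completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
We first bound the local dimension from below. Fix an integer $q\ge1$, and let $C_q$ denote constants depending only on $b,\lambda,q$. For $n\ge1$ apply Lemma~\ref{lem:chords} with $s=b^{-n/q}$, and put
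\[
N=qn,\qquad r=r_n=b^{-N}.
\]
By \eqref{eq:inv}, $\PP(\T\setminus G_q)\le C_qnb^{-cn/q}$. The bound in the lemma is at most $C_q\lambda^{-N}b^{4n}=C_qr^{D-2-4/q}$.

Let $0<|h|\le r$. By \eqref{eq:split},
\[
W(x+h)-W(x)=hQ_N(x,h)+\lambda^N\bigl(W(b^Nx+b^Nh)-W(b^Nx)\bigr),
\]
and the last term is constant on each $N$-fibre. On such a fibre, the condition $|W(x+h)-W(x)|\le r$ thus confines $Q_N(x,h)$ to an interval of length $2r/|h|$, which can be covered by at most $3r/|h|$ unit intervals. Each fibre has $1/r$ points, so averaging over the fibres gives
\[
\PP\{x\in G_q:|W(x+h)-W(x)|\le r\}\le r\cdot\frac{3r}{|h|}\cdot C_qr^{D-2-4/q}\le\frac{C_qr^{D-4/q}}{|h|}.
\]
Identify $\T$ with $[0,1)$ and write $z_x=(x,W(x))$. We have
\[
\mu(B_r(z_x))\le\mathcal L\{h\in[-r,r]:|W(x+h)-W(x)|\le r\}.
\]
Using the Fubini Theorem, with the trivial bound for $|h|<r^2$, we obtain
\[
\int_{G_q}\mu(B_r(z_x))\,dx\le2r^2+C_qr^{D-4/q}\log\frac1r\le C_qr^{D-5/q}.
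\]
By the Markov inequality,
\[
\PP\bigl\{x:\mu(B_{r_n}(z_x))>r_n^{D-6/q}\bigr\}\le C_qnb^{-cn/q}+C_qb^{-n}.
\]
This is summable in $n$. By the Borel--Cantelli Lemma, $\mu$-almost every $z$ satisfies $\mu(B_{r_n}(z))\le r_n^{D-6/q}$ for all large $n$. Since $\log r_{n+1}/\log r_n\to1$ and $q$ is arbitrary,
\[
\liminf_{r\to0}\frac{\log\mu(B_r(z))}{\log r}\ge D\qquad\text{for $\mu$-almost every }z.
\]

The upper bounds are standard. By \eqref{eq:split} and \eqref{eq:Wn}, the oscillation of $W$ on an interval of length $b^{-n}$ is at most $C\lambda^n$. Hence the graph can be covered by $Cb^n(b\lambda)^n=Cb^{Dn}$ squares of diameter less than $b^{-n}$, and its upper box dimension is at most $D$. Those squares whose measure $\mu$ is less than $n^{-2}b^{-Dn}$ have total measure at most $Cn^{-2}$. By the Borel--Cantelli Lemma, $\mu$-almost every $z$ satisfies $\mu(B_{b^{-n}}(z))\ge n^{-2}b^{-Dn}$ for all large $n$, so
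\[
\limsup_{r\to0}\frac{\log\mu(B_r(z))}{\log r}\le D\qquad\text{for $\mu$-almost every }z.
\]

Thus $\dim\mu=D$, and the mass distribution principle gives
\[
D\le\dim_H\graph W\le\underline{\dim}_B\graph W\le\overline{\dim}_B\graph W\le D.\qedhere
\]
\end{proof}

\end{document}
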